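\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\title{An exact formula in the polynomial analogue of Landau's theorem,\\ and an extension to Galois norm forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mm}{\mathbf{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Let $B(n,q)$ count the monic polynomials of degree $n$ over $\FF_q$ that can be written as $A^2+TB^2$. Gorodetsky found its asymptotics as $q^n\to\infty$, with error $O(q^{n-1}n^{-3/2})$. We express $B(n,q)$ exactly as an absolutely convergent series over the roots of unity of $2$-power order, and bound every tail of the series optimally in both $q$ and $n$. The first term leaves an error of sign $(-1)^n$ and exact order $q^{n/2-1/4}n^{-3/4}$. We then extend the asymptotic formula, in the same limit $q^n\to\infty$, to the norm form of any Galois extension of $\FF_q(T)$ of bounded degree and genus with a rational place at infinity. Here the class group enters the main term, and the large-$q$ and large-$n$ limits need not commute.
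\end{abstract}

\section{Introduction}
Landau proved that asymptotically $Kx/\sqrt{\ln x}$ of the integers up to $x$ are sums of two squares, where $K\approx0.764$. Bernays \cite{Ber} extended this to binary quadratic forms, and Odoni \cite{Odo} to norm forms of number fields.

For an odd prime power $q$, let $B(n,q)$ be the number of monic $f\in\FF_q[T]$ of degree $n$ with $f=A^2+TB^2$ for some $A,B\in\FF_q[T]$. Bary-Soroker, Smilansky and Wolf \cite{BSW} estimated $B(n,q)$ when one of the two parameters is fixed. Gorodetsky \cite[Thm.~1.1]{Gor} allowed both to vary, proving
\begin{equation}\label{eq:gor}
B(n,q)=K_q\binom{n-\frac12}{n}q^n+O\left(\frac{q^{n-1}}{n^{3/2}}\right)
\end{equation}
with an explicit $K_q=1+O(1/q)$ and an absolute implied constant. His method also gives expansions saving any fixed power of $n\sqrt q$. Matei \cite{Mat} treated norms from certain cyclic extensions by cohomological means. Bary-Soroker, Gorodetsky, Karidi and Sawin \cite[App.~A]{BGKS} counted norms of \emph{ideals} from Galois extensions in the limit $q^n\to\infty$.

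We improve \eqref{eq:gor} in two ways. The first replaces it by an identity. In Theorem \ref{thm:exact} and its proof, $m$ and $M$ run over $1,2,4,8,\dots$, and fractional powers are principal. Put $R(w)=(w-1)/(w-q)$. For a root of unity $\zeta$ of order $M$, define
\begin{equation}\label{eq:J}
J_\zeta(n,q)=\frac1\pi\int_1^{q^{1/M}}\frac{\sin\pi\kappa_M(t)}{t-\bar\zeta}\prod_{m<M}R(\zeta^mt^m)^{\frac1{2m}}\prod_{m\ge M}|R(t^m)|^{\frac1{2m}}\,t^n\,dt,
\qquad \kappa_M(t)=\sum_{\substack{m\ge M\\ t^m<q}}\frac1{2m}.
\end{equation}
Also set
\[
\gamma_M=1-\frac{2+\log_2M}{2M},\qquad \Delta_M=(q^{n/M}-1)\,q^{-\gamma_M}\,n^{\frac1{2M}-1}.
\]

\begin{thm}\label{thm:exact}
For every odd prime power $q$ and every $n\ge1$,
\begin{equation}\label{eq:exact}
B(n,q)=\sum_\zeta\zeta^nJ_\zeta(n,q),
\end{equation}
where $\zeta$ runs over all roots of unity of $2$-power order. The series converges absolutely, and for every $M$
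\begin{equation}\label{eq:tail}
\Big|B(n,q)-\sum_{\ord\zeta<M}\zeta^nJ_\zeta(n,q)\Big|\ll\Delta_M
\end{equation}
with an absolute implied constant. This is sharp: for every $q$, the left side is $\gg_M\Delta_M$ for at least one of any $M$ consecutive integers $n\ge n_0(M)$.
\end{thm}

\begin{cor}\label{cor:sqrt}
Once $q^n$ exceeds an absolute constant we have, with absolute implied constants,
\[
(-1)^n\big(B(n,q)-J_1(n,q)\big)\asymp\frac{q^{\frac n2-\frac14}}{n^{3/4}}.
\]
\end{cor}

A finite expression for $B(n,q)$, as a polynomial in $q$, is given in \cite[\S4.1]{Gor}. The point of \eqref{eq:exact} is that it separates the scales $q^n,q^{n/2},q^{n/4},\dots$, as Rademacher's series does for partitions. Over $\mathbb Z$ there is an integral main term analogous to $J_1$, for which the error $O(x^{1/2+\varepsilon})$ is known under GRH \cite{GR,DDNS}.

The second improvement concerns the form. Let $q$ now be any prime power. Call $L$ \emph{admissible} if it is a Galois extension of $\FF_q(T)$, of degree $d\ge2$, with a place of degree one above $\infty$. We write $G$ for its Galois group, $g$ for its genus, $\mathcal O_L$ for the integral closure of $\FF_q[T]$ in $L$, $C$ for the ideal class group of $\mathcal O_L$ and $h=|C|$. The values of the norm form of $L$ are counted, up to scalars, by
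\[
B_L(n)=\#\{f\text{ monic of degree }n:\ (f)=(\operatorname{Norm}\alpha)\text{ for some }\alpha\in\mathcal O_L\}.
\]
Let $f_P$ be the residue degree in $L$ of a monic irreducible $P$, and put
\[
K_L=\lim_{x\to1/q^-}(1-qx)^{1/d}\prod_P(1-x^{f_P\deg P})^{-1}.
\]
Let $p_{n,k}$ be the proportion of permutations of $n$ letters that have exactly $k$ cycles. For any finite $G$-module $C$, written additively, take $c_1,\dots,c_k$ independent and uniform in $C$ and put
\begin{equation}\label{eq:Pk}
P_k(C)=\PP\big(\sigma_1c_1+\dots+\sigma_kc_k=0\text{ for some }\sigma_1,\dots,\sigma_k\in G\big).
\end{equation}

\begin{thm}\label{thm:norm}
Fix $d$ and $g$. Uniformly for admissible $L$ of degree $d$ and genus $g$, and for $n>3dg$,
\begin{equation}\label{eq:norm}
B_L(n)\sim K_L\,q^n\sum_{k=1}^n\frac{p_{n,k}}{d^k}P_k(C),\qquad q^n\to\infty.
\end{equation}
\end{thm}

If $h=1$, the sum is $\binom{n+1/d-1}{n}$, so $L=\FF_q(\sqrt{-T})$ returns the main term of \eqref{eq:gor}. In general $h$ can be of size $q^g$, and $B_L(n)$ can then be far smaller than the number of ideal norms. We make the sum explicit in \S\ref{sec:app}.

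\begin{remark}
Some lower bound on $n$ is needed: $A^2+DB^2$ takes no values of odd degree below $\deg D=2g+1$. Theorem \ref{thm:norm} comes with no rate of convergence. It does not cover growing genus, non-Galois fields, or fields with no place of degree one above $\infty$.
\end{remark}

\section{Further applications}\label{sec:app}
In this section and in \S\ref{sec:norm}, $L$ is admissible, $n>3dg$, and all estimates are uniform once $d$ and $g$ are fixed.

\subsection{The order of magnitude}
For a field $\FF_q(T)\subseteq E\subseteq L$, let $d_E$ be its degree and $h_E$ the class number of $\mathcal O_E$. The size of $B_L(n)$ depends on $L$ only through these numbers.

\begin{thm}\label{thm:order}
For $q^n$ sufficiently large,
\[
B_L(n)\asymp q^n\sum_{k=1}^n\frac{p_{n,k}}{d^k}\ \min_{\FF_q(T)\subseteq E\subseteq L}\frac{d_E^{\,k}}{h_E}.
\]
\end{thm}

For binary forms over $\mathbb Z$, the comparison of $2^k$ with the class number goes back to Blomer \cite{Blo} and Blomer and Granville \cite{BG}. In higher degree the intermediate fields matter too. For example, if $q$ is odd and $L=\FF_q(\sqrt{-T},\sqrt{T^2-1})$, the minimum is $\asymp\min(1,2^k/q)$, and the term $2^k/q$ comes from the quadratic subfield of genus one.

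\subsection{Simple Galois groups and binary forms}
\begin{thm}\label{thm:simple}
Suppose that $G$ is simple, for instance of prime order, and let $t$ be the order of the largest quotient of $C$ on which $G$ acts trivially. Then
\[
B_L(n)\sim\frac{K_L\,q^n}{t}\sum_{k=1}^n\frac{p_{n,k}}{d^k}\left(1-\exp\left(-\frac{td^{k-1}}{h}\right)\right),\qquad\max(n,h)\to\infty.
\]
\end{thm}

Let $q$ be odd and let $D$ be monic and squarefree of degree $2g+1\ge3$. For $L=\FF_q(T,\sqrt{-D})$ we have $h\asymp q^g$, so Theorem \ref{thm:simple} counts the monic values of $A^2+DB^2$ throughout the limit $q^n\to\infty$. The count is $\sim\frac12q^{n-g}$ for fixed $n$, and $\sim K_Lq^n/(t\sqrt{\pi n})$ for fixed $q$.

\subsection{The range of the Landau--Bernays formula}
We can say exactly when the main term keeps its classical shape. Let $G$ be arbitrary, define $t$ as above, and let $\Phi$ be the standard normal distribution function.

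\begin{thm}\label{thm:gauss}
Put $k_L=\max_{E\ne\FF_q(T)}\ln h_E/\ln d_E$. As $n\to\infty$, uniformly in $q$,
\[
B_L(n)=\frac{K_L}{t}\binom{n+\frac1d-1}{n}q^n\left(\Phi\left(\frac{\ln n-dk_L}{\sqrt{d\ln n}}\right)+o(1)\right).
\]
\end{thm}

A Gaussian transition of similar origin was found by Green and Soundararajan \cite{GS} for families of binary forms over $\mathbb Z$.

\section{Methods}
The generating function of $B(n,q)$ is an infinite product of algebraic functions \cite[\S4.2]{Gor}, whose branch points accumulate on the unit circle. Deforming Cauchy's integral onto branch cuts is classical; see \cite{FFGPP} for products with natural boundaries. Our observation is that the factors can be grouped so that all cuts are short radial slits. The contour then collapses onto the slits, with nothing left over.

For Theorem \ref{thm:norm}, suppose that $f$ is a product of $k$ totally split primes, lying below primes in the classes $c_1,\dots,c_k$. Then $f$ is counted by $B_L(n)$ exactly when the equation in \eqref{eq:Pk} is soluble. This leads to three results about an arbitrary finite module $C$ over a finite group $G$ of order $d$. For $H\le G$, put
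\[
I_HC=\sum_{\eta\in H}(\eta-1)C,\qquad C_H=C/I_HC,\qquad Q_k=\min_{H\le G}\frac{[G:H]^k}{|C_H|}.
\]
The first result is a second moment estimate in the manner of Erd\H os and R\'enyi \cite{ER}.

\begin{proposition}\label{prop:two}
For $k\ge1$,
\begin{equation}\label{eq:two}
\Big(\sum_{H\le G}\frac{|C_H|}{[G:H]^{k-1}}\Big)^{-1}\le P_k(C)\le\min_{H\le G}\frac{[G:H]^{k-1}}{|C_H|}.
\end{equation}
In particular $P_k(C)\asymp_dQ_k$. If $0$ is replaced in \eqref{eq:Pk} by any $a\in C$, the probability is at most $Q_k$.
\end{proposition}

The main difficulty comes from primes of small degree. They divide a positive proportion of the polynomials that we count, yet there may be far fewer of them than there are classes. We show that they may nevertheless be treated as equidistributed.

\begin{thm}\label{thm:inv}
Fix $G$, $\rho$ and $j$. Let $C$ be generated by $\rho$ elements as a group, and let $k>j$. Let $c_1,\dots,c_k\in C$ be independent, with $c_i$ uniform for $i>j$, and with $|\EE\chi(c_i)|\le\varepsilon$ for $i\le j$ and all characters $\chi\ne1$. Then the equation in \eqref{eq:Pk} is soluble with probability $(1+o(1))P_k(C)$ as $\varepsilon\to0$, uniformly in $C$ and $k$.
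\end{thm}

When several subgroups nearly attain the minimum in \eqref{eq:two}, we have no Poisson law to compare with. Instead we solve one moment problem for each such subgroup in turn. The situation resembles that of subgraphs of random graphs which are not strictly balanced \cite{BW}. For simple groups there is a Poisson law, as in random number partitioning \cite{BCP}.

\begin{thm}\label{thm:poisson}
Fix $\rho$ and a simple group $G$. Let $C$ be generated by $\rho$ elements as a group, and put $u=|I_GC|$. Then $P_k(C)\sim(1-\exp(-d^{k-1}/u))/|C_G|$ as $\max(k,u)\to\infty$.
\end{thm}

These three results are proved in \S\ref{sec:random}, which does not depend on \S\S\ref{sec:exact}--\ref{sec:norm}.

\section{Landau's theorem over \texorpdfstring{$\FF_q[T]$, for $A^2+TB^2$}{Fq[T], for A2+TB2}}\label{sec:exact}
Here $m,M,N$ are powers of $2$, and $\ell=\ln q>1$. It is shown in \cite[\S4.1]{Gor} that
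\[
\sum_{n\ge0}B(n,q)x^n=\exp\Big(\sum_{n\ge1}\frac{\psi(n)x^n}{n}\Big),\qquad\psi(n)=1+\sum_{m\mid n}\frac{q^{n/m}-1}{2}.
\]
Summing over $n$ for each $m$ and putting $z=1/x$ gives, for $|z|>q$,
\begin{equation}\label{eq:prod}
\sum_{n\ge0}B(n,q)z^{-n-1}=\frac1{z-1}\prod_mR(z^m)^{\frac1{2m}}.
\end{equation}

\subsection{A majorant}
The intervals $U_m=[\frac{2\ell}{3m},\frac{4\ell}{3m})$ partition $(0,\frac{4\ell}3)$. For $u\in U_m$ put $V(u)=1+|u-\ell/m|^{-1/(2m)}$. Since $(3m)^{1/(2m)}\ll1$,
\begin{equation}\label{eq:Vint}
\int_{U_m}V(u)\,du\ll\ell/m.
\end{equation}

\begin{lem}\label{lem:major}
Let $M\le N\le\infty$ and $|z|=t=e^u$ with $0<u<\ell/M$. With absolute implied constants,
\begin{align}
\frac1{|z-1|}\prod_{m\le N}|R(z^m)|^{\frac1{2m}}&\ll q^{-\gamma_M}\frac{V(u)}t\Big(\frac t{t-1}\Big)^{\frac1{2N}},\label{eq:major}\\
\int_0^{\ell/M}V(u)e^{nu}\,du&\ll(q^{n/M}-1)\,n^{\frac1{2M}-1}\qquad(n\ge1).\label{eq:laplace}
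\end{align}
\end{lem}

\begin{proof}
We have $|z^m-1|\le m t^{m-1}|z-1|$ and $|z^m-q|\ge t^m|1-qt^{-m}|$. Also $\sum_{m\le N}\frac1{2m}=1-\frac1{2N}$ and $\prod_mm^{1/(2m)}=2$. So the left side of \eqref{eq:major} is at most
\[
\frac2t\Big(\frac t{t-1}\Big)^{\frac1{2N}}\prod_{m\le N}|1-e^{\ell-mu}|^{-\frac1{2m}}.
\]
If $m<M$, then $mu<\ell/2$ and $|1-e^{\ell-mu}|\gg q^{1-m/M}$. If $m\ge M$ and $u\notin U_m$, this quantity is at least $1-3^{-1/3}$. If $u\in U_m$, it is $\gg\min(1,|u-\ell/m|)$. As $\sum_{m<M}(1-m/M)/(2m)=\gamma_M$, we obtain \eqref{eq:major}.

For \eqref{eq:laplace} put $X=n\ell/M$. The term $1$ of $V$ contributes $(e^X-1)/n$. On $U_M$ the other term contributes
\[
e^X\int_0^{\ell/(3M)}v^{-\frac1{2M}}e^{-nv}\,dv\ll e^X\min\big(n^{\frac1{2M}-1},X/n\big).
\]
By \eqref{eq:Vint}, the intervals $U_m$ with $m\ge2M$ contribute $\ll Xe^{2X/3}/n$. Each of the three bounds is $\ll(e^X-1)n^{1/(2M)-1}$.
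\end{proof}

\subsection{Proof of the exact formula}
There are at most $M$ roots of unity of order $M$, and $0\le\kappa_M\le1/M$. Lemma \ref{lem:major} with $N=\infty$ and $z=\zeta t$ therefore gives
\[
\sum_{\ord\zeta=M}|J_\zeta(n,q)|\ll\Delta_M.
\]
Since $\gamma_M$ increases with $M$,
\begin{equation}\label{eq:decay}
\Delta_{2M}\le\frac{\Delta_M}{q^{n/(2M)}+1}\le\frac{\Delta_M}2.
\end{equation}
So the series converges absolutely, and \eqref{eq:tail} will follow from \eqref{eq:exact}.

Let $\Psi_N(z)$ be the right side of \eqref{eq:prod} with the product restricted to $m\le N$. The omitted factors are $1+O(z^{-2N})$ at infinity, so for $N\ge n$
\[
B(n,q)=\frac1{2\pi i}\int_{|z|=2q}\Psi_N(z)z^n\,dz.
\]
The map $R$ sends $[1,q]$ onto $[-\infty,0]$. Hence $\Psi_N$ is holomorphic off the disjoint slits $\zeta\cdot[1,q^{1/\ord\zeta}]$ with $\zeta^N=1$. It extends continuously to each side of a slit, except at finitely many points $z_0$, near which it is $O(|z-z_0|^{-1/2})$. This includes $z_0=1$, where the exponent is $-1/(2N)$. We may therefore collapse the contour onto the slits.

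Let $\ord\zeta=M$ and let $z\to\zeta t$ from the clockwise side. If $m\ge M$ and $t^m<q$, then $z^m\to t^m$ from the lower half-plane, so $\arg R(z^m)\to\pi$. From the other side the limit is $-\pi$. The remaining factors are continuous at $\zeta t$. The clockwise side is traversed outwards, and $dz/(z-1)=dt/(t-\bar\zeta)$. Thus
\[
B(n,q)=\sum_{\zeta^N=1}\zeta^nJ_{\zeta,N}(n,q),
\]
where $J_{\zeta,N}$ is \eqref{eq:J} with the products and $\kappa_M$ restricted to $m\le N$.

Now let $N\to\infty$. By \eqref{eq:major}, the integrand of $J_{\zeta,N}$, in the variable $u$, is $\ll_{n,q}M^{-1}V(u)u^{-1/2}$, uniformly in $N$. By \eqref{eq:Vint}, the integrals of this majorant, summed over all $\zeta$, are $\ll_q\sum_M\sum_{m\ge M}m^{-1/2}<\infty$. Dominated convergence gives \eqref{eq:exact}.

\subsection{Sharpness}
Fix $M$, let $\ord\zeta=M$, and substitute $t=q^{1/M}e^{-v}$ in \eqref{eq:J}. This gives
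\[
J_\zeta(n,q)=q^{n/M}\int_0^{\ell/M}\phi_\zeta(v)\,v^{-\frac1{2M}}e^{-nv}\,dv,
\]
with $\phi_\zeta$ independent of $n$. For $0<v\le1/(4M)$ we have $\kappa_M=1/(2M)$ and
\[
\Big|\frac t{t-\bar\zeta}\Big|\asymp_M1,\qquad|R(\zeta^mt^m)|\asymp_Mq^{m/M-1}\ \ (m<M),\qquad v|R(t^M)|\asymp_M1.
\]
Each of these factors has logarithmic derivative $O_M(1)$ in $v$. For $m>M$ we have $qt^{-m}\le e^{1/2}/3$, so $\frac1{2m}\ln R(t^m)$ and its derivative are $O(qt^{-m})$, and these bounds have sum $O(1)$. Hence, in this range,
\[
|\phi_\zeta(v)|\asymp_Mq^{-\gamma_M},\qquad\phi_\zeta(v)=\phi_\zeta(0)(1+O_M(v)).
\]
By \eqref{eq:major} and the case $n=1$ of \eqref{eq:laplace}, the range $v>1/(4M)$ contributes $\ll q^{-\gamma_M}e^{-(n-1)/(4M)}$ to the integral. It follows that
\[
\sum_{\ord\zeta=M}\zeta^nJ_\zeta(n,q)=\Gamma\big(1-\tfrac1{2M}\big)\,q^{n/M}n^{\frac1{2M}-1}\Big(\sum_{\ord\zeta=M}\zeta^n\phi_\zeta(0)+O_M\big(q^{-\gamma_M}/n\big)\Big).
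\]
Over any $M$ consecutive $n$, the last sum has mean square $\sum|\phi_\zeta(0)|^2\gg_Mq^{-2\gamma_M}$. The roots of higher order contribute $O(q^{-n/(2M)}\Delta_M)$ by \eqref{eq:decay}. This completes the proof of Theorem \ref{thm:exact}.

For $\zeta=-1$ the integrand in \eqref{eq:J} is positive. The range $v\le1/8$ alone gives $J_{-1}(n,q)\gg q^{n/2-1/4}n^{-3/4}$ for all $n\ge1$, so $J_{-1}\asymp\Delta_2$. Since $\Delta_4\le q^{-n/4}\Delta_2$, Corollary \ref{cor:sqrt} follows from \eqref{eq:tail} with $M=4$.

\section{Landau's theorem over \texorpdfstring{$\FF_q[T]$}{Fq[T]}, for norm forms}\label{sec:norm}
\subsection{Counting primes}
As $L$ has a place of degree one above $\infty$, the group $C$ is a quotient of the group of divisor classes of degree zero. So $C$ is generated by $2g$ elements, $h\le(1+\sqrt q)^{2g}\ll q^g$, and each character $\chi\ne1$ of $C$ is non-trivial in degree zero. By Weil's theorem \cite[App.~V]{Weil}, the $L$-function of such a $\chi$ is a polynomial of degree $2g-2$ whose inverse roots have absolute value $\sqrt q$.

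Call $P$ \emph{split} if it has $d$ distinct primes above it. Let $\mathcal P_m$ be the set of primes of $\mathcal O_L$ above split primes of degree $m$. Taking logarithmic derivatives of the $L$-functions and of the zeta function, we get
\begin{equation}\label{eq:weil}
m\sum_{\mathfrak p\in\mathcal P_m}\chi(\mathfrak p)=1_{\chi=1}\,q^m+O(q^{m/2}).
\end{equation}
Indeed, the ramified and infinite places have total degree $O(1)$, and the primes above all $P$ of degree at most $m/2$ have total degree $O(q^{m/2})$.

Let $\chi$ be a character of $C_G$, and choose a prime $\mathfrak p$ above each $P$. By \eqref{eq:weil},
\begin{equation}\label{eq:euler}
\prod_P\big(1-\chi(\mathfrak p)x^{f_P\deg P}\big)^{-1}=(1-qx)^{-1_{\chi=1}/d}\exp\Big(\sum_{m\ge1}O(q^{m/2})\frac{x^m}m\Big).
\end{equation}
In particular $K_L=\exp(O(q^{-1/2}))$.

It suffices to prove \eqref{eq:norm} along sequences in which $G$ is fixed, and each of $q$ and $n$ is either fixed or tends to infinity.

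\subsection{Proof of Theorem \ref{thm:norm} for fixed \texorpdfstring{$q$}{q}}
This case follows the classical lines of \cite{Ber,Odo}. Over a given $\FF_q$ there are finitely many function fields of genus $g$, each with finitely many functions of degree $d$. So we may fix $L$.

Ideals with the same norm have the same image in $C_G$, and \eqref{eq:euler} is the generating function of ideal norms twisted by $\chi$. The exponential factor is holomorphic for $|x|<q^{-1/2}$. Hence, by Darboux's method, the number of ideal norms of degree $n$ is
\[
B^*(n)\sim K_L\binom{n+\frac1d-1}{n}q^n,
\]
and these norms equidistribute in $C_G$.

If $D$ is a fixed product of distinct split primes, then $B^*(n-\deg D)\sim q^{-\deg D}B^*(n)$ of them are divisible by $D$. Thus divisibility by different split primes $P$ is asymptotically independent, with probabilities $q^{-\deg P}$. For each $c\in C$, the sum of these probabilities over the $P$ below a prime of class $c$ diverges, by \eqref{eq:weil}. So all but $o(B^*(n))$ ideal norms have, for each $c$, at least $dh$ such prime factors.

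Such an $f$ is the norm of an ideal $\mathfrak a$ divisible by distinct primes $\mathfrak p_{c,\sigma}$ of class $c$, one for each $(c,\sigma)\in C\times G$. If $\mathfrak a$ is trivial in $C_G$, write $-[\mathfrak a]=\sum_\sigma(\sigma-1)c_\sigma$. Replacing each $\mathfrak p_{c_\sigma,\sigma}$ by its image under $\sigma$ gives a principal ideal of norm $f$. Hence $B_L(n)\sim B^*(n)/|C_G|$.

On the other side of \eqref{eq:norm}, we have $P_k(C)\to1/|C_G|$ by \eqref{eq:two}, and $\sum_kp_{n,k}d^{-k}=\binom{n+1/d-1}n$. Each fixed $k$ is negligible, since $p_{n,k}\ll_k(\ln n)^{k-1}/n$. This proves \eqref{eq:norm}.

\subsection{Reduction to a sum over partitions}
From now on $q\to\infty$, so $K_L\to1$. Let $\pi_m=|\mathcal P_m|/d$, and let $\nu_m$ be the law of the class of a uniformly random element of $\mathcal P_m$. It is $G$-invariant. By \eqref{eq:weil}, $\widehat\nu_m(\chi)\ll q^{-m/2}$ for $\chi\ne1$, and there are $\varepsilon_m\ge0$ with
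\begin{equation}\label{eq:eps}
\Big|\frac{dm\,\pi_m}{q^m}-1\Big|\le\varepsilon_m,\qquad|h\nu_m(c)-1|\le\varepsilon_m\ \ (m>2g),\qquad\sum_m\varepsilon_m\ll q^{-1/2}.
\end{equation}

Let $\mm=(m_1,\dots,m_k)$ be a partition of $n$ in which $m$ occurs $a_m$ times, and let $j$ be the number of its parts that are at most $2g$. Take independent $c_i$ with laws $\nu_{m_i}$. Fourier inversion shows that, for any $\sigma_i\in G$ and $a\in C$,
\begin{equation}\label{eq:flat}
\PP\Big(\sum_{i\in I}\sigma_ic_i=a\Big)\ll\frac1h\qquad\text{whenever}\quad\sum_{i\in I}m_i>2g.
\end{equation}
Let $p(\mm;a)$ be the probability that $\sum_i\sigma_ic_i=a$ is soluble, and put
\[
\widetilde B(n;a)=\sum_\mm p(\mm;a)\prod_m\frac{\pi_m^{a_m}}{a_m!},\qquad
w(\mm)=\prod_m\frac1{a_m!\,(dm)^{a_m}},\qquad W(n)=\sum_\mm w(\mm)Q_k.
\]
Then $\widetilde B(n;a)$ counts the products $f$ of split primes that have degree $n$ and are norms of ideals of class $a$, each with weight $\prod_P1/v_P(f)!$, where $v_P(f)$ is the multiplicity of $P$. The $w(\mm)$ with $k$ parts sum to $p_{n,k}d^{-k}$. So the sum in \eqref{eq:norm} is $\sum_\mm w(\mm)P_k(C)\asymp W(n)$. Note that $W(0)=Q_0=1/h$.

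\begin{lem}\label{lem:weights}
For $n\ge1$ we have $W(n)\gg1/(hn)$, and $W(n-e)\ll(e+1)W(n)$ for $0\le e\le n$. If $\delta_m\ge0$ and $\sum_m\delta_m\ll1$, then
\begin{equation}\label{eq:perturb}
\sum_\mm w(\mm)Q_k\Big(\prod_i(1+\delta_{m_i})-1\Big)\ll W(n)\sum_m\delta_m.
\end{equation}
\end{lem}

\begin{proof}
The number $np_{n,k}$ is the coefficient of $y^k$ in $y\prod_{1\le i<n}(1+y/i)$, so $nW(n)$ is non-decreasing. Also $W(1)\ge W(0)/d$. This gives the first two claims.

Write $U(x,y)=\exp(\sum_m\delta_myx^m/(dm))-1=\sum U_{e,i}x^ey^i$. The left side of \eqref{eq:perturb} is obtained from the coefficient of $x^n$ in $U(x,y)(1-x)^{-y/d}$ by replacing each $y^k$ by $Q_k$. Since $Q_{k+i}\le d^iQ_k$, it is at most
\[
\sum_{e\le n}\sum_iU_{e,i}\,d^iW(n-e)\ll W(n)\,(U+\partial_xU)(1,d)\ll W(n)\sum_m\delta_m.\qedhere
\]
\end{proof}

For $n>2g$ we have
\begin{equation}\label{eq:pupper}
p(\mm;a)\ll d^jQ_k\prod_i(1+\varepsilon_{m_i}).
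\end{equation}
If $j<k$, this follows by fixing $c_i$ and $\sigma_i$ for the $j$ small parts, and applying \eqref{eq:eps} and Proposition \ref{prop:two} to the others. If $j=k$, it follows from \eqref{eq:flat}. The factor $d^j$ affects only the $2g$ smallest values of $m$, so \eqref{eq:perturb} applies and gives
\begin{equation}\label{eq:Bupper}
\widetilde B(n;a)\ll q^nW(n)\qquad(n>2g).
\end{equation}

\begin{lem}\label{lem:bad}
For $n>5g$ we have $B_L(n)=\widetilde B(n;0)+O(q^{n-1/3}W(n))$.
\end{lem}

\begin{proof}
The difference is at most the number of $f$ counted by $B_L(n)$ that are not products of distinct split primes. Write such an $f$ as $f_0f_1$, where $f_1$ is the product of the split primes dividing $f$ exactly once. A principal ideal of norm $f$ factors correspondingly as $\mathfrak a_0\mathfrak a_1$. Here $e=\deg f_0\ge1$, and every prime dividing $f_0$ exactly once is ramified.

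The generating series of the possible $\mathfrak a_0$ has Euler factor $1+O(x^{2\deg P})$ at each unramified $P$, so it is $O(1)$ at $x=q^{-2/3}$. There are thus $O(q^{2e/3})$ choices of $\mathfrak a_0$ for each $e$. Given $\mathfrak a_0$, the number of $f_1$ is at most $\widetilde B(n-e;-[\mathfrak a_0])$, and trivially at most $q^{n-e}$. By \eqref{eq:Bupper} and Lemma \ref{lem:weights}, the total is
\[
\ll\sum_{1\le e<n-2g}q^{n-e/3}W(n-e)+q^{n-(n-2g)/3}\ll q^nW(n)\big(q^{-1/3}+nq^{-(n-5g)/3}\big).\qedhere
\]
\end{proof}

It remains to show that
\begin{equation}\label{eq:goal}
q^{-n}\widetilde B(n;0)=\sum_\mm w(\mm)P_k(C)+o(W(n)).
\end{equation}

\subsection{The case \texorpdfstring{$q,n\to\infty$}{of large q and large n}}
Fix $j_0$. We use \eqref{eq:pupper}, the inequality $1_{j>j_0}\le2^{j-j_0}$, and \eqref{eq:perturb}. They show that the partitions with $j>j_0$ contribute $O(2^{-j_0}W(n))$ to each side of \eqref{eq:goal}.

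If $j\le j_0$, then $k>j$ once $n$ is large. Replace $\pi_m$ by $q^m/(dm)$, and replace $\nu_m$ by the uniform law for $m>2g$. By \eqref{eq:eps}, the original term is the new one times a factor within $\prod_i(1+\varepsilon_{m_i})^2-1$ of $1$. By Theorem \ref{thm:inv}, the new term is $(1+o(1))w(\mm)P_k(C)$, uniformly in $\mm$. By \eqref{eq:perturb}, the total error is $o(W(n))$. Letting $j_0\to\infty$ proves \eqref{eq:goal}.

\subsection{The case of fixed \texorpdfstring{$n$}{n}}
Now all the parts may be small, so we argue directly. It suffices to show that $p(\mm;0)=P_k(C)+o(1/h)$ for each $\mm$. Passing to a subsequence, we assume that each $|(\sigma-1)C|$ is bounded or tends to infinity. The $\sigma$ of the first kind form a subgroup $N$, and the subgroup $C^N$ of $N$-invariants has bounded index in $C$.

Let $Z$ be the number of solutions $\tau\in G^k$ of $\sum\tau_ic_i=0$ with $\tau_1=1$. There are $dZ$ solutions in all, and the laws $\nu_m$ are $G$-invariant. Hence
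\begin{equation}\label{eq:plant}
p(\mm;0)=d^{k-1}\,\EE\big[Z^{-1}1_{c_1+\dots+c_k=0}\big].
\end{equation}

Consider a $\tau\notin N^k$ with $\tau_1=1$. For some $\sigma\in G$, the set $I=\{i:\tau_i=\sigma\}$ has $\sum_{i\in I}m_i\ge n/d>2g$. If $\sum c_i=\sum\tau_ic_i=0$, then $\sum_{i\notin I}(\sigma^{-1}\tau_i-1)c_i=0$. Some $\sigma^{-1}\tau_i$ lies outside $N$. Given the other variables, the last equation confines that $c_i$ to a coset of a subgroup whose index tends to infinity. As $\widehat\nu_{m_i}(\chi)\to0$ uniformly for $\chi\ne1$, this has probability $o(1)$. Given the $c_i$ with $i\notin I$, the event $\sum c_i=0$ has probability $O(1/h)$ by \eqref{eq:flat}.

So, at a cost of $o(1/h)$, we may replace $Z$ in \eqref{eq:plant} by
\[
Z'=\#\Big\{\tau\in N^k:\ \tau_1=1,\ \sum_i(\tau_i-1)c_i=0\Big\}\ge1.
\]
The same holds with the uniform law in place of the $\nu_m$. Now $1/Z'$ is a function on the bounded group $(C/C^N)^k$. It is therefore a combination, with bounded coefficients, of $O(1)$ characters $\prod_i\chi_i(c_i)$. For each of these,
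\[
h\,\EE\Big[1_{c_1+\dots+c_k=0}\prod_i\chi_i(c_i)\Big]=\sum_\chi\prod_i\widehat\nu_{m_i}(\chi\chi_i).
\]
The terms in which every $\chi\chi_i$ is non-trivial total $O(hq^{-n/2})=o(1)$. There are at most $k$ other terms, and each is within $O(q^{-1/2})$ of its value for the uniform law. This proves \eqref{eq:goal}, and with it Theorem \ref{thm:norm}.

\subsection{Proofs of Theorems \ref{thm:order}--\ref{thm:gauss}}
Let $E=L^H$. Norm and extension of ideals give maps in both directions between $C_H$ and the class group of $\mathcal O_E$, and both composites are multiplication by $|H|$. Both groups are generated by $2g$ elements, so the kernels are bounded and $|C_H|\asymp h_E$. In particular $t=|C_G|\ll1$. Theorem \ref{thm:order} now follows from \eqref{eq:norm} and \eqref{eq:two}.

For Theorem \ref{thm:simple}, apply Theorem \ref{thm:poisson} with $u=h/t$. If $h\to\infty$, it applies uniformly in $k$. If $h$ is bounded and $n\to\infty$, bounded $k$ are negligible on both sides.

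For Theorem \ref{thm:gauss}, give $k$ the probability $p_{n,k}d^{-k}/\binom{n+1/d-1}n$. This is the law of a sum of independent Bernoulli variables with means $1/(1+di)$, $0\le i<n$. It is asymptotically normal, with mean and variance $d^{-1}\ln n+O(1)$. By \eqref{eq:two}, $tP_k(C)$ is at most $1$, tends to $1$ as $k-k_L\to\infty$, and tends to $0$ as $k-k_L\to-\infty$. The theorem follows from \eqref{eq:norm}.

\section{Random sums in Galois modules}\label{sec:random}
In this section $C$ is a finite $G$-module of order $h$. Since $\sigma\tau-1=(\sigma-1)\tau+(\tau-1)$, we have $I_HC=\sum_\sigma(\sigma-1)C$ whenever the elements $\sigma$ generate $H$.

For $x\in(H\backslash G)^k$, the sum $\sum x_ic_i$ is well defined in $C_H$. If it vanishes we call $x$ an \emph{$H$-solution}. Let $X_H$ be the number of $H$-solutions. Provided that at least one $c_i$ is uniform,
\[
\EE X_H=\lambda_H:=[G:H]^k/|C_H|.
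\]
Writing $1$ for the trivial subgroup, the event in \eqref{eq:Pk} is $X_1>0$.

\subsection{The first two moments}
\begin{lem}\label{lem:second}
Let $N\le G$ and $a\in C$, and let $c_0,\dots,c_m$ be independent and uniform. Then $c_0+\sum_{i=1}^m\eta_ic_i=a$ has a solution $\eta\in N^m$ with probability at least $\big(\sum_{H\le N}|C_H|/[N:H]^m\big)^{-1}$.
\end{lem}

\begin{proof}
The number $Z$ of solutions has mean $|N|^m/h$. Given $\eta$ and $\eta'$, let $H$ be generated by the elements $\eta_i'\eta_i^{-1}$. Then $\sum(\eta_i'-\eta_i)c_i$ is uniform on $I_HC$, so both are solutions with probability $|C_H|/h^2$. Thus $\EE Z^2\le|N|^m\sum_{H\le N}|H|^m|C_H|/h^2$. Now use $\PP(Z>0)\ge(\EE Z)^2/\EE Z^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
The lower bound is Lemma \ref{lem:second} with $N=G$. For any target $a$, reduce the equation to $C_H$ and take the union bound over $(H\backslash G)^k$. When $a=0$ we may first multiply by $\sigma_1^{-1}$, which leaves $[G:H]^{k-1}$ choices.
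\end{proof}

\subsection{Critical subgroups and patterns}
We work along a sequence of instances of Theorem \ref{thm:inv} with $\varepsilon\to0$, and compare two \emph{models}: the given one, and the one in which every $c_i$ is uniform. Put $\lambda=\min_H\lambda_H\asymp P_k(C)$. Our goal is to show that the two values of $\PP(X_1>0)$ differ by $o(\lambda)$.

We may pass to subsequences. By a diagonal argument, we assume that each of the countably many ratios to $\lambda$ considered below converges in $[0,\infty]$. Implied constants may depend on the sequence. Call $H$ \emph{critical} if $\lambda_H\ll\lambda$, and choose $\kappa$ with $\lambda_H\le\kappa\lambda$ for all critical $H$.

We have $I_{\langle H_1,H_2\rangle}C=I_{H_1}C+I_{H_2}C$ and $I_{H_1\cap H_2}C\subseteq I_{H_1}C\cap I_{H_2}C$. Therefore
\begin{equation}\label{eq:submod}
\lambda_{H_1\cap H_2}\,\lambda_{\langle H_1,H_2\rangle}\le\left(\frac{|H_1H_2|}{|\langle H_1,H_2\rangle|}\right)^k\lambda_{H_1}\lambda_{H_2}.
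\end{equation}
So the critical subgroups are closed under intersections and joins. They are also closed under conjugation.

A \emph{pattern} is a non-empty set $S\subseteq\prod_{a=1}^rH_a\backslash G$. Let $\Gamma_S\le\prod_aC_{H_a}$ be generated by the elements $(s_1c,\dots,s_rc)$ with $s\in S$ and $c\in C$, and put
\[
\wt(S)=|S|^k/|\Gamma_S|.
\]
The pattern of a tuple $(x^{(1)},\dots,x^{(r)})$, where $x^{(a)}\in(H_a\backslash G)^k$, is the set of its columns $(x_i^{(1)},\dots,x_i^{(r)})$ with $i>j$. At most $d^{jr}|S|^k$ tuples have pattern $S$. For such a tuple, the joint contribution of $c_{j+1},\dots,c_k$ to the $r$ sums is uniform on $\Gamma_S$. Hence
\begin{equation}\label{eq:joint}
\PP(\text{each }x^{(a)}\text{ is an }H_a\text{-solution})=\beta/|\Gamma_S|,
\end{equation}
where $\beta$ is the probability that $(c_1,\dots,c_j)$ lies in a certain subgroup of $C^j$. The indicator of a subgroup is an average of characters, so the values of $\beta$ in the two models differ by at most $\varepsilon$.

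If $k$ is bounded, Theorem \ref{thm:inv} follows at once. Indeed, when all $H_a=1$ we have $|\Gamma_S|\ge h$. By inclusion--exclusion, the two values of $\PP(X_1>0)$ differ by $O(\varepsilon/h)=o(\lambda)$. For the rest of the proof of Theorem \ref{thm:inv} we assume that $k\to\infty$, and consider only patterns in which every $H_a$ is critical.

Suppose that $r\ge2$, and let $S'$ be obtained from $S$ by omitting one coordinate, with values in $H\backslash G$. Let $H'\ge H$ be generated by all $\sigma\tau^{-1}$ such that $H\sigma$ and $H\tau$ occur in the same fibre of $S\to S'$. Every fibre has at most $[H':H]$ elements. The kernel $\Gamma_0$ of the surjection $\Gamma_S\to\Gamma_{S'}$ contains the image of each $(\sigma-\tau)C$, so it contains $I_{H'}C/I_HC$. Thus
\begin{equation}\label{eq:chain}
\frac{\wt(S)}{\wt(S')}=\frac{(|S|/|S'|)^k}{|\Gamma_0|}\le\frac{[H':H]^k}{|C_H|/|C_{H'}|}=\frac{\lambda_H}{\lambda_{H'}}\le\kappa.
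\end{equation}
For $r=1$ we have $\wt(S)\le\lambda_{H_1}$. By induction,
\begin{equation}\label{eq:wt}
\wt(S)\le\kappa^r\lambda.
\end{equation}

Call $S$ \emph{tight} if $\wt(S)\gg\lambda$. By \eqref{eq:chain}, every projection of a tight pattern is tight. For tight $S$, the inequalities in \eqref{eq:chain} are all sharp up to a constant, by \eqref{eq:wt}. Since $k\to\infty$, this means that
\begin{equation}\label{eq:tight}
H'\text{ is critical},\qquad\text{every fibre has }[H':H]\text{ elements},\qquad|\Gamma_0|\ll|C_H|/|C_{H'}|.
\end{equation}

\subsection{The structure of tight patterns}
For critical $H$, let $H^+$ be the intersection of $G$ with all the critical subgroups that properly contain $H$. It is critical or equal to $G$. Call a tuple of elements of $H\backslash G$ \emph{coherent} if its entries have the same image in $H^+\backslash G$.

\begin{lem}\label{lem:rigid}
Suppose that $H^+\ne H$, and let $S\subseteq(H\backslash G)^r$ be a tight pattern consisting of coherent tuples. There is a non-empty set of \emph{free} coordinates with the following properties. The projection of $S$ to the free coordinates consists of all coherent tuples. Each other coordinate is, on $S$, a function of a single free coordinate.
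\end{lem}

\begin{proof}
When a coordinate is omitted from a projection of $S$, coherence gives $H\le H'\le H^+$. By \eqref{eq:tight} there are two possibilities. Either $H'=H$, the omitted coordinate is a function of the others, and $\Gamma_0$ is bounded. Or $H'=H^+$, and given the others the omitted coordinate takes every coherent value.

The first coordinate takes every value, by tightness, and we call it free. Call a later coordinate free if the second possibility holds for it relative to the earlier ones. Then $S$ projects bijectively onto the coherent tuples in the free coordinates, of which there are $s$, say. Let $\varphi$ be another coordinate, regarded as a function of these. Suppose that it is not a function of any single one.

Each $\xi\in\mathbb Z[H\backslash G]$ defines a homomorphism $C\to C_H$. Let $\Lambda$ be the quotient of $\mathbb Z[H\backslash G]$ by the subgroup of those $\xi$ for which $|\xi C|$ is bounded, and denote images in $\Lambda$ by bars. Since $|\xi C|\le m^\rho|m\xi C|$ for $m\ge1$, the group $\Lambda$ is torsion-free.

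Put $\Omega=H\backslash H^+$ and restrict $\varphi$ to $\Omega^s$. Take four points of $\Omega^s$ forming a rectangle in two coordinates. The alternating sum of the corresponding elements of $S$ vanishes in every free coordinate. So the alternating sum $\xi$ of the four values of $\varphi$ satisfies $\xi C\subseteq\Gamma_0$, where $\Gamma_0$ is the bounded kernel belonging to $\varphi$ over the free coordinates. Thus all mixed second differences of $\bar\varphi$ vanish, and
\[
\bar\varphi(\omega_1,\dots,\omega_s)=\varphi_1(\omega_1)+\dots+\varphi_s(\omega_s)
\]
for some maps $\varphi_a\colon\Omega\to\Lambda$.

Now apply the two possibilities to the projection to $\varphi$ and the $a$th free coordinate. By our assumption the second one holds, so $\varphi$ takes every value in $\Omega$ when $\omega_a$ is fixed. This says that $\varphi_a(\omega)+Y_a=\bar\Omega$ for all $\omega\in\Omega$, where $Y_a$ is the set of values of $\sum_{b\ne a}\varphi_b$. A non-empty finite subset of a torsion-free group has no non-zero period. So every $\varphi_a$ is constant, and $\bar\Omega$ is a single point.

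It follows that $I_{H^+}C/I_HC$ is bounded. Then $\lambda_{H^+}\ll[H^+:H]^{-k}\lambda_H=o(\lambda)$, a contradiction.
\end{proof}

\begin{lem}\label{lem:moments}
Let $H$ be critical and $R\ge1$. Let $\mathcal E$ be the event that $X_{H'}\le R$ for every critical $H'\supsetneq H$. There is a constant $\kappa_1$ such that, in both models and for every $r\ge1$,
\[
\limsup\lambda^{-1}\EE[1_{\mathcal E}X_H^r]\le(\kappa_1r)^r.
\]
\end{lem}

\begin{proof}
If $H^+=H$, an $H$-solution is determined by its images for the larger critical subgroups. So $X_H$ is bounded on $\mathcal E$, and the claim follows from $\EE X_H\le\kappa\lambda$.

Otherwise, note that $X_{H^+}\le R$ on $\mathcal E$, since $X_G\le1$ always. Group the $H$-solutions by the $H^+$-solution that they induce. By H\"older's inequality, on $\mathcal E$ the number $X_H^r$ is at most $R^{r-1}$ times the number of $r$-tuples of $H$-solutions lying in one group. The patterns of these tuples consist of coherent tuples. By Lemma \ref{lem:rigid}, at most $(1+rd^d)^r$ such patterns are tight. Now \eqref{eq:joint} and \eqref{eq:wt} bound the upper limit by $R^{r-1}d^{jr}\kappa^r(1+rd^d)^r$.
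\end{proof}

\subsection{Proof of Theorem \ref{thm:inv}}
List the critical subgroups $H_1,\dots,H_s$ in order of non-increasing size. The last one, $N=H_s$, is contained in all the others. Put $\mathbf X=(X_{H_1},\dots,X_{H_s})$. For $0\ne z\in\mathbb Z_{\ge0}^s$, let $\mu(z)$ and $\mu'(z)$ be the limits of $\lambda^{-1}\PP(\mathbf X=z)$ in the two models.

Let $F$ be a non-constant monomial in $s$ variables. By \eqref{eq:joint} and \eqref{eq:wt}, $\lambda^{-1}\EE F(\mathbf X)$ is bounded, and its values in the two models differ by $O_F(\varepsilon)$. Since the higher moments are bounded too, the values with $z_1+\dots+z_s>R$ contribute $O_F(1/R)$. We may therefore pass to the limit, and obtain the case $i=0$ of the following claim: for all $a_1,\dots,a_i$ and every non-constant monomial $F$,
\begin{equation}\label{eq:induct}
\sum_{z:\ z_1=a_1,\dots,z_i=a_i}F(z)\mu(z)=\sum_{z:\ z_1=a_1,\dots,z_i=a_i}F(z)\mu'(z)<\infty.
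\end{equation}

Assume the claim for some $i<s$. Restrict $F\mu$ and $F\mu'$ to the set where $z_1=a_1,\dots,z_i=a_i$, and push them forward under $z\mapsto z_{i+1}$. The two resulting finite measures have the same moments, by \eqref{eq:induct} applied to $Fz_{i+1}^r$. By Cauchy--Schwarz and Lemma \ref{lem:moments} for $H_{i+1}$, their $r$th moments are $O((2\kappa_1r)^r)$. So they have a finite exponential moment, are determined by their moments, and coincide. This is the claim for $i+1$.

The case $i=s$ gives $\mu=\mu'$. Summing over $z_s>0$, with the same tail estimate, we see that the two values of $\PP(X_N>0)$ differ by $o(\lambda)$.

Since $X_1>0$ implies $X_N>0$, it remains to show that $\PP(X_N>0,\,X_1=0)=o(\lambda)$ in each model. Fix $c_1,\dots,c_j$, and fix $x\in(N\backslash G)^k$ with representative $\sigma\in G^k$. Then $x$ is an $N$-solution with probability $1/|C_N|$. Apply Lemma \ref{lem:second} to the uniform variables $\sigma_ic_i$ with $i>j$. It shows that $x$ lifts to a $1$-solution with probability at least
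\[
\frac1{|C_N|}\Big(1+\sum_{H\subsetneq N}[N:H]^{j+1}\frac{\lambda_N}{\lambda_H}\Big)^{-1}=\frac{1-o(1)}{|C_N|},
\]
because no proper subgroup of $N$ is critical. So $x$ is an $N$-solution with no lift with probability $o(1/|C_N|)$. Summing over $x$ gives $o(\lambda_N)=o(\lambda)$, as required. \qed

\subsection{Proof of Theorem \ref{thm:poisson}}
We keep the notation above, with $j=0$. Passing to a subsequence, we assume that $d^{k-1}/u\to\theta\in[0,\infty]$, and that $k$, $u$ and each $|(\sigma-1)C|$ are bounded or tend to infinity. The $\sigma$ with $|(\sigma-1)C|$ bounded form a normal subgroup. As $G$ is simple,
\begin{equation}\label{eq:faithful}
u\to\infty\quad\Longrightarrow\quad|(\sigma-1)C|\to\infty\text{ for every }\sigma\ne1.
\end{equation}

We claim that only $1$ and $G$ can be critical. If $k$ is bounded, then $\lambda_H/\lambda_1=|I_HC|/|H|^k\to\infty$ for $H\ne1$, by \eqref{eq:faithful}. If $k\to\infty$, suppose that $H\ne1$ is maximal among the proper critical subgroups. It has a conjugate $\widetilde H\ne H$. By \eqref{eq:submod}, the product $H\widetilde H$ is a critical subgroup, so it equals $G$. But no group is the product of two conjugate proper subgroups. This proves the claim.

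If $\theta=0$ or $\theta=\infty$, exactly one subgroup is critical. Both bounds in \eqref{eq:two} are then asymptotic to $\min(1,d^{k-1}/u)/|C_G|$, which proves the theorem in these cases.

Let $0<\theta<\infty$. Then $k,u\to\infty$, and both $1$ and $G$ are critical. Let $Z=X_1/d$ be the number of orbits of solutions under left multiplication by $G$. Then $d^rZ(Z-1)\cdots(Z-r+1)$ counts the $r$-tuples of solutions in distinct orbits.

By Lemma \ref{lem:rigid}, a tight pattern $S\subsetneq G^r$ has a tight projection of the form $\{(\sigma,\varphi(\sigma)):\sigma\in G\}$. The corresponding kernel $\Gamma_0$ is bounded and contains $(\varphi(\sigma)\sigma^{-1}-\varphi(1))C$. So $\varphi(\sigma)=\varphi(1)\sigma$ by \eqref{eq:faithful}, and any tuple with pattern $S$ has two members in the same orbit. Patterns that are not tight contribute $o(\lambda)=o(1/|C_G|)$.

This leaves $S=G^r$. It is the pattern of $(1+o(1))d^{kr}$ tuples, all with members in distinct orbits. Here $\Gamma_S$ consists of the vectors whose entries are congruent modulo $I_GC$, so it has order $|C_G|u^r$. Hence
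\[
|C_G|\cdot\EE[Z(Z-1)\cdots(Z-r+1)]\to\theta^r.
\]
Finally, $Z$ vanishes outside the event $X_G=1$, which has probability $1/|C_G|$. Conditionally on that event, the factorial moments of $Z$ tend to $\theta^r$. So $Z$ is asymptotically Poisson with mean $\theta$, and $P_k(C)\sim(1-e^{-\theta})/|C_G|$. \qed

\end{document}
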